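\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{How long is an arbitrary chaos game?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jurga and Morris asked how long the chaos game must run before its orbit is $\delta$-dense in the attractor. We answer this question for every system of bi-Lipschitz contractions in $\R^d$, with no assumption of separation, conformality or smoothness. An explicit function of the invariant measure gives the order of the expected waiting time in all cases, and locates the waiting time to first order whenever no single ball dominates. In that regime, under a mild non-degeneracy condition, the law of the waiting time is approximated by that for independent samples. For self-similar sets such as the Sierpi\'nski triangle we deduce the exact constant, a strong law and Gumbel fluctuations.

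\medskip
\noindent MSC2020 Primary: 28A80; Secondary: 60D05, 60G70, 60J05
\end{abstract}

\maketitle

\section{Introduction}

An \emph{iterated function system} (IFS) is a finite list $(S_1,\ldots,S_N)$ of contractions of a closed subset of $\R^d$. Its \emph{attractor} is the unique nonempty compact set satisfying $F=\bigcup_i S_iF$, see \cite{Hu}. The usual way to draw $F$ is Barnsley's \emph{chaos game} \cite{Ba}: start from a point $x_0=v\in F$, choose random indices $i_1,i_2,\ldots$, and plot the points $x_n:=S_{i_n}x_{n-1}$. Writing $B(x,\delta)$ for a closed ball, the picture is complete to resolution $\delta$ at the \emph{waiting time}
\[W_{\delta,v}:=\min\Big\{n\geq 1\colon F\subseteq \bigcup_{k=1}^n B(x_k,\delta)\Big\}.\]

The rigorous study of this quantity was begun by Jurga and Morris \cite{JM}. They considered similitudes with ratios $r_i$ satisfying the open set condition (OSC), chosen independently with probabilities $p_i$. With $t:=\max_i\log p_i/\log r_i$, they proved that $\delta^t\,\E W_{\delta,v}$ has order $\log(1/\delta)$ if the maximum is attained more than once, and otherwise lies between constant multiples of $\log\log(1/\delta)$ and its square. They asked about almost sure behaviour and about affine, conformal and overlapping systems. B\'ar\'any, Jurga and Kolossv\'ary \cite{BJK} treated general contractions whose attractor has positive lower dimension. They identified the almost sure growth exponent as the Minkowski dimension of the invariant measure, and gave bounds for $\E W_{\delta,v}$ which differ by logarithmic factors. They pointed out that a better lower bound would need information about the positions of the lightest balls. Related estimates for deterministic systems appear in \cite{JT,Zh}. Exact asymptotics and limit laws are known for two neighbouring problems: the appearance of all words of a given length in a random sequence \cite{Mo}, and the covering of a manifold or Euclidean domain by independent balls \cite{Ja,Pe}. In this article we develop a theory of that precision for the chaos game.

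We now describe our hypotheses. The attractor is not a single point, and there are constants $0<a\leq r<1$ such that
\begin{equation}\label{bilip}
a|x-y|\leq |S_ix-S_iy|\leq r|x-y|
\end{equation}
for all $i,x,y$. The indices form a stationary sequence $(i_n)_{n\in\mathbb Z}$, and there are constants $p,C_0>0$ and $\gamma\in(0,1)$ such that for every $i$
\begin{equation}\label{energy}
\P(i_0=i\mid i_k,\,k<0)\geq p,\qquad \P(i_0=i\mid i_k,\,k>0)\geq p,
\end{equation}
and for every $j\geq0$, $E\in\sigma(i_k\colon k\leq 0)$ and $E'\in\sigma(i_k\colon k>j)$
\begin{equation}\label{mix}
|\P(E\cap E')-\P(E)\P(E')|\leq C_0\gamma^j\,\P(E)\P(E').
\end{equation}
Independent indices with positive probabilities satisfy these conditions, as do Gibbs measures of H\"older potentials on the full shift \cite{Bo}. The \emph{invariant measure} $\mu$ is the common law of the points $z_n:=\lim_{k\to\infty}S_{i_n}\cdots S_{i_{n-k}}v$. We let $V_\delta$ denote the waiting time obtained when $x_1,x_2,\ldots$ are replaced by independent samples from $\mu$.

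Call a set \emph{$\rho$-separated} if distinct points of it are more than $\rho$ apart, and define
\[T(\delta):=\sup_{Y}\frac{\log(1+\#Y)}{\max_{y\in Y}\mu(B(y,\delta))},\qquad m(\delta):=\inf_{y\in F}\mu(B(y,\delta)),\qquad \lambda(\delta):=T(\delta)m(\delta),\]
where $Y$ ranges over the nonempty $2\delta$-separated subsets of $F$. Thus $T(\delta)$ is the coupon collector's estimate for the least favourable packing of $F$, and $\lambda(\delta)$ compares it with the time needed to find the lightest ball.

\begin{thm}\label{main}
Under the above hypotheses the following hold for all $v\in F$, with constants independent of $v$ and of $\delta\in(0,1)$.
\begin{enumerate}[(i)]
\item There is $C>0$ such that both $\E W_{\delta,v}$ and $\E V_\delta$ lie between $C^{-1}T(\delta)$ and $CT(\delta)$.
\item For each $\eps\in(0,\frac12]$ there are $c,C>0$ such that, with probability at least $1-Ce^{-c\lambda(\delta)}$,
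\begin{equation}\label{sharp}
(1-\eps)\,T((1+\eps)\delta)\leq W_{\delta,v}\leq(1+\eps)\,T((1-\eps)\delta).
\end{equation}
If $\lambda(\delta)/\log\log(1/\delta)\to\infty$, then almost surely \eqref{sharp} holds for all small $\delta$.
\item If $\delta\to0$ along a sequence on which $\lambda(\delta)$ is bounded, then for every $M>0$ we have $\liminf\P(W_{\delta,v}>MT(\delta))>0$ along that sequence.
\end{enumerate}
\end{thm}

So the size of $\lambda(\delta)$ decides whether the waiting time is concentrated, as in Aldous's criterion for Markov chains \cite{Al}. Both alternatives occur. By (i) and the lower bounds in \cite{JM}, $\lambda(\delta)\to\infty$ for all the systems studied there. On the other hand, the overlapping maps $x\mapsto(x+i)/2$ for $i=0,1,2$, with probabilities $\frac14,\frac12,\frac14$, have invariant density $\min\{x,2-x\}$. Here $T(\delta)$ and $1/m(\delta)$ both have order $\delta^{-2}$, so there is no logarithmic factor and no concentration.

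Our second theorem describes the whole distribution. We call the IFS \emph{branching} if there is no $x\in F$ with $S_1x=S_2x=\cdots=S_Nx$. This holds, for example, if two of the maps differ by a nonzero translation.

\begin{thm}\label{universal}
Suppose in addition that the IFS is branching. Then there are $c,C>0$ such that for all $v\in F$, $\delta\in(0,1)$ and $n\geq1$, with $\zeta:=e^{-c\lambda(\delta)}$,
\[\P(V_{(1-\zeta)\delta}\leq n)-C\zeta\;\leq\;\P(W_{\delta,v}\leq n)\;\leq\;\P(V_{(1+\zeta)\delta}\leq n)+C\zeta.\]
\end{thm}

The proof shows more. Late in the game, the entire set of unvisited balls is close in total variation to the set left by independent samples (Proposition \ref{tv}).

The theorem transfers limit laws from independent samples to the chaos game. For instance, let the IFS cut the unit square into a grid of congruent rectangles, with at least two rows and columns and with equal probabilities. Let $R_n$ be the Hausdorff distance from $\{x_1,\ldots,x_n\}$ to the square. Then
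\begin{equation}\label{square}
\P\big(\pi nR_n^2-\log n-\log\log n\leq x\big)\to\exp\big(-e^{-x}-4\pi^{-1/2}e^{-x/2}\big),
\end{equation}
because Penrose \cite{Pe} proved this for independent uniform points and $\zeta$ is at most a positive power of $\delta$.

On a fractal we must also solve the independent problem. We do so in the central case of \cite{JM}: similitudes satisfying the OSC, chosen independently with the optimal probabilities $p_i=r_i^s$, where $\sum_ir_i^s=1$. Fix a bounded open set $O$ which realises the OSC and meets $F$; one exists by \cite{Sc}. Let $G$ be the closed multiplicative group generated by $r_1,\ldots,r_N$, and put
\[\theta(\delta):=\inf\big\{\rho^{-s}\mu(B(x,\rho))\colon x\in F,\ \rho\in\delta G,\ B(x,\rho)\subset O\big\}.\]
This function is multiplicatively periodic if $G$ is discrete, and constant otherwise. We say that $F$ has \emph{negligible boundary} if $\{x\in F\colon\mu(B(x,\delta))<\theta(\delta)\delta^s\}$ can be covered by $\delta^{-o(1)}$ balls of radius $\delta$.

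\begin{thm}\label{selfsim}
In this setting the following hold for every $v\in F$ as $\delta\to0$.
\begin{enumerate}[(i)]
\item $W_{\delta,v}/T(\delta)\to1$ almost surely and in $L^1$.
\item If the IFS is branching, then $\sup_n|\P(W_{\delta,v}\leq n)-\P(V_\delta\leq n)|=O(\delta^c)$ for some $c>0$.
\item If $F$ has negligible boundary, then
\[T(\delta)\sim\frac{s}{\theta(\delta)}\,\delta^{-s}\log\frac1\delta.\]
If the IFS is also branching, then there are numbers $n_\delta\sim T(\delta)$ such that for all $x\in\R$
\[\P\big(\theta(\delta)\delta^s(W_{\delta,v}-n_\delta)\leq x\big)\to\exp(-e^{-x}).\]
\end{enumerate}
\end{thm}

Both hypotheses of (iii) hold if the sets $S_iF$ are disjoint, with $O$ a small neighbourhood of $F$. They hold for the Sierpi\'nski triangle, with $O$ the regular hexagon having the three corners as alternate vertices. They also hold for the Sierpi\'nski carpet, with $O$ the open square, since a ball crossing just one side has a similar copy at the edge of the central hole. By \eqref{square}, the Gumbel law can fail without a hypothesis on the boundary. When $\theta$ is constant, a formula of Mor\'an \cite{Mr} identifies $2^s/\theta$ with the packing measure $\mathcal P^s(F)$, so that $\E W_{\delta,v}\sim s\,\mathcal P^s(F)(2\delta)^{-s}\log(1/\delta)$.

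The orbit is far from independent, since each point has only $N$ possible successors, so it is worth explaining why Theorem \ref{universal} is true. We replace the points of the orbit by independent samples one at a time, following Lindeberg \cite{Li}. A replacement matters only if two points which are close in time both land in balls missed by the rest of the sequence. Unless this is very unlikely, a short composition of the maps must carry the first ball near to the second. Each ball has few such partners, whatever the overlaps, and it is exponentially harder to miss a ball together with a partner than to miss it alone. The exceptions lie near periodic points of low period, and there are too few of them to matter when $\lambda(\delta)$ is large. No information about the positions of the light balls is needed.

Section \ref{s2} constructs the replacement scheme. Section \ref{s3} proves Theorems \ref{main} and \ref{universal}, and Section \ref{s4} proves Theorem \ref{selfsim}. We end with some open problems.

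\section{A replacement construction}\label{s2}

From now on we rescale so that $F$ has diameter $1$. We write $X\lesssim X'$ if $X\leq CX'$ with $C$ depending only on the IFS and the law of the indices, and $X\approx X'$ if this holds in both directions. We always take $\delta$ sufficiently small; the remaining values are covered by monotonicity and by enlarging the constants. For a word $w=w_1\cdots w_k$ we write $|w|:=k$ and $S_w:=S_{w_1}\cdots S_{w_k}$. We let $\F_0:=\sigma(i_k\colon k\leq0)$.

Lemma \ref{measure} below provides $\alpha,\beta>0$ such that $\rho^\beta\lesssim\mu(B(x,\rho))\lesssim\rho^\alpha$ for $x\in F$ and $\rho\leq1$. Put
\[L:=\lceil\log^2(1/\delta)\rceil,\qquad b:=\lceil\delta^{-\alpha/2}\rceil,\qquad\psi:=C_0\gamma^L,\]
so that $r^L$ and $\psi$ are smaller than any power of $\delta$. We truncate the memory of the game by defining
\[y_n:=S_{i_n}\cdots S_{i_{n-L+1}}v\qquad(n\in\mathbb Z).\]
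This sequence is stationary, and we denote its marginal law by $\nu$. Set $\hat y_n:=x_n$ for $1\leq n<L$ and $\hat y_n:=y_n$ for $n\geq L$. Then $|\hat y_n-x_n|\leq r^L$ and $|y_n-z_n|\leq r^L$, so
\begin{equation}\label{numu}
\mu(B(x,\rho-r^L))\leq\nu(B(x,\rho))\leq\mu(B(x,\rho+r^L)).
\end{equation}

A \emph{target} is a ball with centre in $F$ and radius in $[\delta/2,2\delta]$; thus $\delta^\beta\lesssim\nu(B)\lesssim\delta^\alpha$ for every target $B$. A \emph{family of multiplicity $K$} is a finite nonempty collection $\B$ of targets such that each ball of radius $\delta$ contains at most $K$ of their centres. Let $U_n$ be the set of members of $\B$ missed by $\hat y_1,\ldots,\hat y_n$. Let $U_n^*$ be the set missed by $\xi_1,\ldots,\xi_n$, where the $\xi_j$ have law $\nu$ and are independent of each other and of the indices.

Two quantities control the comparison of $U_n$ with $U_n^*$. The first is the \emph{hitting rate} of a set $E$,
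\[\kappa(E):=\frac{\P(y_k\in E\text{ for some }1\leq k\leq b)}{b+3L}\leq\nu(E).\]
The second measures how quickly one point of $F$ can be carried close to another:
\[\ell(x,y):=\min\{|w|\geq1\colon|S_wx-y|\leq5\delta\},\qquad g(x,y):=r^{\alpha\ell(x,y)/3}.\]
A target used as an argument of such a function stands for its centre. Since $y$ lies in some $S_wF$ of each depth, $r^{\ell(x,y)}\geq r\delta$. Hence for all $x,y\in F$
\begin{equation}\label{absorb}
\psi+L/b+b\delta^\alpha\lesssim\delta^{\alpha/3}\lesssim g(x,y).
\end{equation}
The main result of this section is the following bound in total variation.

\begin{prop}\label{replace}
For every family $\B$ and every $n\geq1$,
\[\dtv(U_n,U_n^*)\lesssim\sum_{B,B'\in\B}n\nu(B)\,g(B,B')\,e^{-n\kappa(B\cup B')}+\sum_{B\in\B}g(v,B)\,e^{-n\kappa(B)}.\]
\end{prop}

We first prove five lemmas, which will also be used to estimate the right-hand side. The upper bound in part (a) of the first is familiar for self-similar measures \cite{FL}.

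\begin{lma}\label{measure}
\begin{enumerate}[(a)]
\item There are $\alpha,\beta>0$ such that, for $x\in F$, $\mu(B(x,\rho))\lesssim\rho^\alpha$ for all $\rho>0$ and $\mu(B(x,\rho))\gtrsim\rho^\beta$ for $\rho\leq1$.
\item $T$ is non-increasing, $T(\delta/2)\approx T(\delta)$, $m(\delta/2)\approx m(\delta)$, and $\log2\leq\lambda(\delta)\leq d\log(1/\delta)+O(1)$.
\item If $Y\subseteq F$ is $2\delta$-separated and $u>0$, then
\[\sum_{y\in Y}\exp\big(-(1+u)T(\delta)\mu(B(y,\delta))\big)\leq\frac2u\,e^{-u\lambda(\delta)/2}.\]
\end{enumerate}
\end{lma}

\begin{proof}
Since $z_1=S_{i_1}z_0$, condition \eqref{energy} gives
\begin{equation}\label{push}
\mu(B(S_ix,r\rho))\geq p\,\mu(B(x,\rho)).
\end{equation}
Every point of $F$ has the form $S_ix$ with $x\in F$, so $m(r\rho)\geq p\,m(\rho)$. This proves the lower bound in (a) and the claim about $m$ in (b).

For the upper bound choose $k$ with $r^k<1/4$, and words $w',w''$ of length $k$ with $\dist(S_{w'}F,S_{w''}F)>1/2$. If $4\rho\leq a^{|w|}$, then by \eqref{bilip} the ball $B(x,\rho)$ misses one of $S_{ww'}F$ and $S_{ww''}F$. Reveal $i_0,i_{-1},\ldots$ in blocks of length $k$. For each $j\geq0$ with $4\rho\leq a^{jk}$, block number $j+1$ has conditional probability at least $p^k$ of forcing $z_0\notin B(x,\rho)$. This proves (a).

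Monotonicity of $T$ and the bounds on $\lambda$ follow from the definitions. If $Y$ is $2r\delta$-separated, then at least $\#Y/N$ of its points lie in a single $S_iF$, and their preimages are $2\delta$-separated. By \eqref{push} we obtain $T(r\delta)\leq Np^{-1}T(\delta)$, which completes (b).

For (c), list the balls in increasing order of measure. The $j$th has measure at least $\log(1+j)/T(\delta)$ and at least $m(\delta)$. The sum is therefore at most $e^{-u\lambda(\delta)/2}\sum_{j\geq1}(1+j)^{-1-u/2}$.
\end{proof}

Put $D:=10/(1-r)$. For $y\in F$ let $\per(y)$ be the least $l\geq1$ such that $|y-S_{w'}\omega|\leq D^l\delta$, where $\omega$ is the fixed point of some $S_w$ with $1\leq|w|\leq l$, and $0\leq|w'|\leq l$. If $|S_wy-y|\leq10\delta$, then $y$ is within $D\delta$ of the fixed point of $S_w$, so $\per(y)\leq|w|$. Consequently, for targets $B$ and $B'$,
\begin{equation}\label{cycle}
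\per(B)\leq\ell(B,B')+\ell(B',B),\qquad\text{and}\qquad\per(B)\leq\ell(B,B')\ \text{ if }B\cap B'\neq\emptyset.
\end{equation}

\begin{lma}\label{count}
There is a constant $A>1$ such that, for every family of multiplicity $K$, every $x\in F$ and every real $l\geq0$, each of the conditions $\ell(x,B)\leq l$, $\ell(B,x)\leq l$ and $\per(B)\leq l$ is satisfied by at most $KA^l$ members $B$.
\end{lma}

\begin{proof}
There are no such members if $l<1$. Otherwise each condition confines the centre to a union of at most $N^{2l+2}$ sets, of diameter at most $10\delta$, $10a^{-l}\delta$ and $2D^l\delta$ respectively.
\end{proof}

\begin{lma}\label{short}
There is a constant $C_1$ such that for every target $B$ and every $x\in F$,
\[\sum_{k=1}^b\P(y_k\in B\mid\F_0)\leq C_1g(x,B)\ \text{ on }\{|y_0-x|\leq2\delta\},\qquad\sum_{k=1}^b\P(\hat y_k\in B)\leq C_1g(v,B).\]
\end{lma}

\begin{proof}
Let $y$ be the centre of $B$. We have $|y_k-S_{i_k}\cdots S_{i_1}y_0|\leq r^L$, so on the stated event $y_k\in B$ is impossible for $1\leq k<\ell(x,B)$. For every $k\geq1$, the event $y_k\in B$ implies $|x_k-y|\leq3\delta+r^k$, which depends only on $i_1,\ldots,i_k$. By \eqref{mix} with $j=0$ and the inequality $|x_k-z_k|\leq r^k$, its conditional probability is at most
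\[(1+C_0)\,\mu(B(y,3\delta+2r^k))\lesssim\delta^\alpha+r^{\alpha k}.\]
Sum over $\ell(x,B)\leq k\leq b$ and use \eqref{absorb}. The second estimate is proved in the same way.
\end{proof}

The next lemma is a blocking argument of the kind used for hitting time statistics \cite{GS}.

\begin{lma}\label{miss}
If $E$ is a union of one or two targets, then $\P(y_1,\ldots,y_n\notin E)\leq3e^{-n\kappa(E)}$ for all $n$.
\end{lma}

\begin{proof}
Let $h:=(b+3L)\kappa(E)$, so $\delta^\beta\lesssim h\leq1$. Divide time into blocks of length $b$ separated by gaps of length $2L$. The sets of indices which determine different blocks are more than $L$ apart. By \eqref{mix} the probability is at most
\[\big((1+\psi)(1-h)\big)^{\lfloor n/(b+2L)\rfloor}\leq\exp\Big(1-\frac{n(h-\psi)}{b+2L}\Big),\]
and $(h-\psi)/(b+2L)\geq h/(b+3L)$ for small $\delta$.
\end{proof}

Since $L\kappa(E)\leq1$, discarding $O(L)$ initial or final terms changes this bound only by a constant factor. In particular $\P(B\in U_n)\lesssim e^{-n\kappa(B)}$.

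\begin{lma}\label{rate}
There are constants $c_0\in(0,1)$, $C_2$ and $l_0$ such that for all targets $B,B'$:
\begin{enumerate}[(a)]
\item $\kappa(B)\geq c_0\nu(B)$ and $\kappa(B)\geq(1-C_2g(B,B))\nu(B)$.
\item If $B\cap B'=\emptyset$, then
\[\kappa(B\cup B')\geq\big(1-C_2g(B,B)-C_2g(B,B')\big)\nu(B)+\big(1-C_2g(B',B')-C_2g(B',B)\big)\nu(B').\]
\item If moreover the IFS is branching and $\per(B')>l_0$, then the coefficient of $\nu(B)$ in (b) may be replaced by $c_0-C_2g(B,B)$.
\end{enumerate}
\end{lma}

\begin{proof}
The number of $k\in[1,b]$ with $y_k\in B$ has mean $b\nu(B)$, and by Lemma \ref{short} its second moment is at most $(1+2C_1)b\nu(B)$. The Cauchy--Schwarz inequality gives the first estimate.

For any set $E$, the events $\{y_k\in E,\ y_{k+1},\ldots,y_{k+b}\notin E\}$ with $1\leq k\leq b$ are disjoint. Hence
\begin{equation}\label{last}
\kappa(E)\geq\P(y_0\in E,\ y_1,\ldots,y_b\notin E)-\frac{3L}b\,\nu(E).
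\end{equation}
With Lemma \ref{short} and \eqref{absorb} this proves the rest of (a), and (b). To deduce (c) from \eqref{last} it suffices to show that
\begin{equation}\label{escape}
\P(y_1,\ldots,y_b\notin B'\mid\F_0)\gtrsim1.
\end{equation}

Choose an integer $l_1\geq1$ with $C_1r^{\alpha l_1/3}\leq1/2$, and let $M_1$ be the number of nonempty words of length at most $l_1$. Let $y'$ be the centre of $B'$, and fix one of the finitely many possible values $u_0$ of $y_0$. By branching and compactness there is a constant $\sigma>0$ with $\max_{i,j}|S_ix-S_jx|\geq2\sigma$ on $F$. We can therefore choose symbols $j_1,j_2,\ldots$ so that the points $u_k:=S_{j_k}u_{k-1}$ satisfy $|u_k-y'|\geq\sigma$ for all $k\geq1$.

Suppose that $\ell(u_k,y')\leq l_1$ for all $0\leq k\leq M_1$. Then a single word $w'$ with $|w'|\leq l_1$ sends two of these points, say $u_k$ and $u_{k'}$ with $k<k'$, into $B(y',5\delta)$. Thus $|u_k-u_{k'}|\leq10a^{-l_1}\delta$. Also $u_{k'}=S_wu_k$ with $1\leq|w|\leq M_1$, so $u_k$ lies within $Da^{-l_1}\delta$ of the fixed point $\omega$ of $S_w$. It follows that $|y'-S_{w'}\omega|\leq(5+Da^{-l_1})\delta$, and so $\per(B')$ is at most a constant, which we take as $l_0$.

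If $\per(B')>l_0$, there is therefore some $k\leq M_1$ with $\ell(u_k,y')>l_1$. With conditional probability at least $p^{M_1}$ we have $i_1\cdots i_k=j_1\cdots j_k$. In that case $y_1,\ldots,y_k$ are within $r^L$ of $u_1,\ldots,u_k$ and so avoid $B'$. By Lemma \ref{short} applied at time $k$, the next $b$ points then avoid $B'$ with conditional probability at least $1/2$. This proves \eqref{escape}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{replace}]
We first replace $(\hat y_k)$ by $(y_k)$. This changes $U_n$ only if some $B\in\B$ contains $\hat y_k$ or $y_k$ for some $1\leq k<L$, and contains none of $y_{3L},\ldots,y_n$. By \eqref{mix} and Lemmas \ref{short} and \ref{miss}, for each $B$ this has probability
\[\lesssim\big(g(v,B)+L\nu(B)\big)e^{-n\kappa(B)}\lesssim g(v,B)e^{-n\kappa(B)}.\]
This accounts for the second sum.

Now let $f$ be any function from the subsets of $\B$ to $[0,1]$. For $1\leq j\leq n$ we compare the expected values of $f$ on the sets missed by the two sequences
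\[\xi_1,\ldots,\xi_{j-1},z,y_{j+1},\ldots,y_n,\qquad z\in\{y_j,\xi_j\}.\]
Let $U$ be the set of members missed by $\xi_1,\ldots,\xi_{j-1}$ and by $y_{j+2L},\ldots,y_n$. Let $\mathcal M$ be the set of members containing some $y_k$ with $j<k<j+2L$ and $k\leq n$, and let $\mathcal H(z)$ be the set of members containing $z$. Write
\[f\big(U\setminus(\mathcal M\cup\mathcal H(z))\big)=f(U\setminus\mathcal M)+\big[f(U\setminus\mathcal H(z))-f(U)\big]+R(z).\]
Then $|R(z)|\leq2$, and $R(z)=0$ unless both $\mathcal H(z)$ and $\mathcal M$ meet $U$.

The first term does not depend on $z$. By \eqref{mix}, the law of $(y_j,U)$ has density between $1-\psi$ and $1+\psi$ with respect to the law of $(\xi_j,U)$. The two expectations of the bracket therefore differ by at most
\[\psi\sum_B\nu(B)\P(B\in U)\lesssim\sum_B\nu(B)g(B,B)e^{-n\kappa(B)}.\]
Here we used Lemma \ref{miss}, and the fact that each $\xi_k$ misses a set $E$ with probability $1-\nu(E)\leq e^{-\kappa(E)}$.

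If $R(z)\neq0$, there are $B,B'\in\B$, possibly equal, and $k\in(j,j+2L)$ such that $z\in B$, $y_k\in B'$, and $B\cup B'$ is missed by $\xi_1,\ldots,\xi_{j-1}$ and by $y_{j+4L},\ldots,y_n$. By \eqref{mix} and Lemma \ref{miss},
\[\E|R(z)|\lesssim\sum_{B,B'}e^{-n\kappa(B\cup B')}\sum_{j<k<j+2L}\P(z\in B,\ y_k\in B').\]
The inner sum is $\lesssim\nu(B)g(B,B')$. For $z=y_j$ this is Lemma \ref{short}, and for $z=\xi_j$ it follows from \eqref{absorb}. Summing over $j$ completes the proof.
\end{proof}

\section{Bounds on the waiting time}\label{s3}

For a family $\B$ and a time $n$ we write
\[\lambda_B:=n\nu(B),\qquad Z(n):=\sum_{B\in\B}e^{-\lambda_B}.\]
Note that $Z$ is decreasing and $Z(n+1)\geq Z(n)/e$. We need one fact about independent samples.

\begin{lma}\label{iid}
If $\B$ has multiplicity $K$, then $\P(U_n^*=\emptyset)\lesssim K/Z(n)$.
\end{lma}

\begin{proof}
We can split $\B$ into $O(K)$ collections of disjoint balls, and one of these contributes an amount $Z'\gtrsim Z(n)/K$ to $Z(n)$. Let $X$ be the number of its members which are missed. Disjoint balls are missed with negative correlation, so $\operatorname{Var}X\leq\E X$ and $\P(X=0)\leq1/\E X$. Now $(1-\nu(B))^n\geq e^{-\lambda_B}(1-\lambda_B\nu(B))$. The $O(\delta^{-d})$ members with $\lambda_B\nu(B)>1/2$ have $\lambda_B\gtrsim\delta^{-\alpha}$, so they contribute less than $1$ to $Z'$. Hence $\E X\geq Z'/2-1$, and the lemma follows.
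\end{proof}

In \S\S\ref{upper}--\ref{lower}, the constants and the threshold for $\delta$ may also depend on $\eps$. By Lemma \ref{measure}(b), multiplying $\delta$ by a fixed factor changes $\lambda(\delta)$ by a bounded factor.

\subsection{Proofs of upper bounds}\label{upper}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Put $\delta':=(1-\eps)\delta$ and $T':=T(\delta')$. Let $\B$ consist of the balls of radius $\delta'+r^L$ centred on a maximal $\eps\delta/2$-separated subset of $F$. If $U_n=\emptyset$, then $W_{\delta,v}\leq n$. The centres split into $O(1)$ sets which are $2\delta$-separated, so \eqref{numu} and Lemma \ref{measure}(c) give, for all $u>0$,
\begin{equation}\label{first}
\sum_{B\in\B}e^{-(1+u)T'\nu(B)}\lesssim u^{-1}e^{-u\lambda(\delta')/2}.
\end{equation}
Taking $\eps=1/2$ and using Lemmas \ref{miss} and \ref{rate}(a), we obtain
\begin{equation}\label{tail}
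\P(W_{\delta,v}>n)\lesssim2^{-u/2}\qquad\text{whenever }u\geq1\text{ and }n\geq(1+u)T(\delta/2)/c_0.
\end{equation}
Thus $\E W_{\delta,v}\lesssim T(\delta)$. The same union bound applies to $V_\delta$.

For general $\eps$ take $n:=\lfloor(1+\eps)T'\rfloor$. By \eqref{cycle} and Lemmas \ref{count} and \ref{rate}(a), all but $O(1)$ members of $\B$ satisfy $n\kappa(B)\geq(1+\eps/2)T'\nu(B)$. By \eqref{first}, the probability of missing one of these is $\lesssim e^{-\eps\lambda(\delta')/4}$. Each remaining member is missed with probability $\lesssim e^{-c_0\lambda(\delta')}$. This proves the upper bound in \eqref{sharp} with the required probability.
\end{proof}

\subsection{Proofs of lower bounds}\label{lower}

When $\lambda(\delta)$ is large we extract from a nearly optimal packing a large subfamily in which no ball leads quickly to another.

\begin{proof}[Proof of the lower bound in \eqref{sharp}]
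Put $\delta':=(1+\eps)\delta$. Choose a $2\delta'$-separated set $Y\subseteq F$ such that $k:=\#Y$ and $m':=\max_{y\in Y}\mu(B(y,\delta'))$ satisfy
\[\log(1+k)/m'\geq(1-\eps/2)T(\delta').\]
Then $\log(1+k)\gtrsim\lambda(\delta)$, so we may assume that $k$ is large. The balls $B(y,\delta+r^L)$ with $y\in Y$ are disjoint, have $\nu$-measure at most $m'$, and form a family of multiplicity $1$.

Define $l$ by $A^l=k^{\eps/4}$. Discard the balls with $\per(B)\leq l$ or $\ell(v,B)\leq l$. From the rest, greedily select a family $\B$ with $\ell(B,B')>l$ for all distinct $B,B'\in\B$. By Lemma \ref{count} we can arrange that $\#\B\geq\frac14k^{1-\eps/4}$. Every value of $g$ occurring in Proposition \ref{replace} is now at most $k^{-4\sigma}$, for a constant $\sigma\in(0,\eps/8]$.

Let $n$ be least with $Z(n)\leq k^\sigma$. Then $Z(n)\geq k^\sigma/e$. Since $(\#\B)e^{-nm'}\leq k^\sigma$ and $k$ is large,
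\[n\geq(1-\eps/2)\log(1+k)/m'\geq(1-\eps)T(\delta').\]
By Proposition \ref{replace} and Lemma \ref{rate}(a),(b),
\[\dtv(U_n,U_n^*)\lesssim k^{-4\sigma}(1+\Sigma)^2,\qquad\Sigma:=\sum_{B\in\B}(1+\lambda_B)\exp\big(-(1-2C_2k^{-4\sigma})\lambda_B\big).\]
The terms with $\lambda_B\leq4\log k$ contribute $O(Z(n)\log k)$ to $\Sigma$, and each other term is $O(k^{-2})$. Hence $\dtv(U_n,U_n^*)\lesssim k^{-\sigma}$. Using Lemma \ref{iid} we conclude that
\[\P(W_{\delta,v}\leq n)\leq\P(U_n=\emptyset)\lesssim k^{-\sigma}\lesssim e^{-c\lambda(\delta)}.\qedhere\]
\end{proof}

When $\lambda(\delta)$ is bounded, the difficulty is that the starting point may lead immediately to the lightest ball. The next lemma supplies others.

\begin{lma}\label{many}
For every integer $M\geq1$ there is $C_M$ such that, for all small $\delta$, the attractor contains a $10\delta$-separated set of $M$ points $y$ with $\mu(B(y,2\delta))\leq C_Mm(\delta)$.
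\end{lma}

\begin{proof}
Let $R:=a^{-M^2}D+D+2$ and choose $u_0\in F$ with $\mu(B(u_0,R\delta))\leq2m(R\delta)$. Choose $u_1,\ldots,u_{M-1}\in F$ so that each $u_{k-1}$ is the image of $u_k$ under one of the maps. By \eqref{push} and Lemma \ref{measure}(b), all the balls $B(u_k,R\delta)$ have measure at most $C_Mm(\delta)$. If the $u_k$ are $10\delta$-separated we are done.

Otherwise some $u_k$ lies within $D\delta$ of the fixed point $\omega$ of a map $S_w$ with $1\leq|w|\leq M$. Choose $z\in F$ with $|z-\omega|\geq1/2$ and put $d_j:=|S_w^jz-\omega|$, so that $a^Md_j\leq d_{j+1}\leq rd_j$. Let $J$ be the last index with $d_J>D\delta$; for small $\delta$ we have $J\geq M$. The points $S_w^jz$ with $J-M<j\leq J$ are $10\delta$-separated, because $d_j-d_{j+1}\geq(1-r)d_j>10\delta$. They lie within $a^{-M^2}D\delta$ of $\omega$, so the balls of radius $2\delta$ about them lie in $B(u_k,R\delta)$.
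\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
We claim that for every $M>0$
\begin{equation}\label{exptail}
\liminf_{\delta\to0}\inf_{v\in F}\P\big(W_{\delta,v}>M/m(\delta)\big)>0.
\end{equation}
Let $l_1$ and $M_1$ be as in the proof of Lemma \ref{rate}. Among $M_1+1$ points given by Lemma \ref{many}, some $y$ has $\ell(v,y)>l_1$. The target $B:=B(y,\delta+r^L)$ then satisfies $\nu(B)\lesssim m(\delta)$ and $C_1g(v,B)\leq1/2$.

Cover the times $1,\ldots,n:=\lceil M/m(\delta)\rceil$ by blocks and gaps as in Lemma \ref{miss}. By Lemma \ref{short}, the points $\hat y_k$ of the first block miss $B$ with probability at least $1/2$. Given that all earlier blocks miss $B$, each later block does so with probability at least $(1-\psi)(1-b\nu(B))$. So all blocks miss $B$ with probability at least $\frac12e^{-2n\nu(B)}-o(1)$. The probability that some gap hits $B$ is at most $2L(n/b+1)\nu(B)=o(1)$. This proves \eqref{exptail}, and hence (iii).

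If $\lambda(\delta)$ exceeds a suitable constant, \eqref{sharp} with $\eps=1/2$ gives $\E W_{\delta,v}\gtrsim T(\delta)$. Otherwise $T(\delta)\lesssim1/m(\delta)$, and the same follows from \eqref{exptail}. Independent samples take expected time at least $(1+\frac12+\cdots+\frac1k)/m'$ to hit $k$ disjoint balls of measure at most $m'$, so $\E V_\delta\geq T(\delta)$. This completes (i).

For the last assertion of (ii), apply the Borel--Cantelli lemma to \eqref{sharp}, with $\eps/3$ in place of $\eps$, along $\delta_j:=(1+\eps/3)^{-j}$. Then interpolate using the monotonicity of $W_{\delta,v}$ and $T(\delta)$ in $\delta$.
\end{proof}

\subsection{Comparison with independent samples}

For Theorem \ref{universal} we cannot pass to a small subfamily, and must estimate every term in Proposition \ref{replace}.

\begin{prop}\label{tv}
Suppose that the IFS is branching. There is $c_1>0$ such that for every family $\B$ of multiplicity $K$ and every $n\geq1$, with $\lambda_*:=\min_{B\in\B}\lambda_B$,
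\[\dtv(U_n,U_n^*)\lesssim(K+Z(n))^2e^{-c_1\lambda_*}.\]
\end{prop}

\begin{proof}
Write $Z:=Z(n)$ and define $\eta>0$ by $A^{2\eta}=e^{c_0/2}$. We may assume that $\lambda_*\geq1$ and $2\eta\lambda_*>l_0$. Call $\mathcal C\subseteq\B$ \emph{sparse} if, for every $u$, at most $KA^{2\eta u}$ of its members have $\lambda_B\leq u$. Grouping the members according to $\lfloor\lambda_B\rfloor$ gives
\begin{equation}\label{sparse}
\sum_{B\in\mathcal C}\lambda_Be^{-c_0\lambda_B}\lesssim Ke^{-c_0\lambda_*/4}\qquad\text{for sparse }\mathcal C.
\end{equation}

By Lemma \ref{count}, the members with $\per(B)\leq2\eta\lambda_B$ form a sparse set. By \eqref{sparse} and Lemmas \ref{miss} and \ref{rate}(a), the probability that either sequence misses one of them is $\lesssim Ke^{-c_0\lambda_*/4}$. We may therefore delete them and assume that
\begin{equation}\label{aperiodic}
\per(B)>2\eta\lambda_B\qquad\text{for all }B\in\B.
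\end{equation}
Write $B\to B'$ if $\ell(B,B')\leq\eta\lambda_B$. By \eqref{cycle} and \eqref{aperiodic}, the relation $B\to B'$ forces $B\cap B'=\emptyset$. It also excludes $B'\to B$, since otherwise the heavier of the two balls would violate \eqref{aperiodic}. For a suitable $c_1\in(0,c_0/4]$ we have
\begin{equation}\label{weak}
\lambda_Bg(B,B')\lesssim e^{-c_1\lambda_*}\qquad\text{unless }B\to B'.
\end{equation}
This applies to $B'=B$, so $n\kappa(B)\geq\lambda_B-O(1)$ by Lemma \ref{rate}(a). We divide the first sum in Proposition \ref{replace} into three parts.

\emph{Intersecting pairs.} Each $B$ meets $O(K)$ members $B'$, and $\kappa(B\cup B')\geq\kappa(B)$. By \eqref{weak} these pairs contribute $\lesssim KZe^{-c_1\lambda_*}$.

\emph{Disjoint pairs with neither $B\to B'$ nor $B'\to B$.} Lemma \ref{rate}(b) and \eqref{weak} give $n\kappa(B\cup B')\geq\lambda_B+\lambda_{B'}-O(1)$. These pairs contribute $\lesssim Z^2e^{-c_1\lambda_*}$.

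\emph{The remaining pairs.} Suppose that $B\to B'$. Since $B'\to B$ fails, Lemma \ref{rate}(c) and \eqref{weak} give
\[n\kappa(B\cup B')\geq c_0\lambda_B+\lambda_{B'}-O(1),\qquad\lambda_Bg(B,B')+\lambda_{B'}g(B',B)\lesssim\lambda_B.\]
For fixed $B'$ the set $\{B\colon B\to B'\}$ is sparse by Lemma \ref{count}. Thus the terms $(B,B')$ and $(B',B)$ together contribute
\[\lesssim\sum_{B'}e^{-\lambda_{B'}}\sum_{B\colon B\to B'}\lambda_Be^{-c_0\lambda_B}\lesssim KZe^{-c_1\lambda_*}.\]

In the second sum of Proposition \ref{replace}, the members with $\ell(v,B)\leq\eta\lambda_B$ form a sparse set and are controlled by \eqref{sparse}. The others contribute $\lesssim Ze^{-c_1\lambda_*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $\zeta:=e^{-c\lambda(\delta)}$, where $c\leq1/(2d)$ is a small constant to be chosen. We may assume that $\lambda(\delta)$ is large and $\zeta\leq1/2$. By Lemma \ref{measure}(b) we have $\zeta\gtrsim\delta^{1/2}$, so $r^L\leq\zeta\delta/4$. Let $\B^\pm$ consist of the balls of radius $(1\pm\zeta/2)\delta$ centred on a maximal $\zeta\delta/4$-separated subset of $F$. These families have multiplicity $K\lesssim\zeta^{-d}$. Coupling each $\xi_j$ to within $r^L$ of an independent sample from $\mu$, we obtain, in the obvious notation,
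\begin{gather*}
\P(U_n^-=\emptyset)\leq\P(W_{\delta,v}\leq n)\leq\P(U_n^+=\emptyset),\\
\P(V_{(1-\zeta)\delta}\leq n)\leq\P(U_n^{*-}=\emptyset),\qquad\P(U_n^{*+}=\emptyset)\leq\P(V_{(1+\zeta)\delta}\leq n).
\end{gather*}
It therefore suffices to prove, for either family and for all $n$, that
\begin{equation}\label{goal}
|\P(U_n=\emptyset)-\P(U_n^*=\emptyset)|\lesssim\zeta.
\end{equation}

Let $n_0$ be least with $Z(n_0)\leq\zeta^{-d-1}$. We claim that $n_0>T(2\delta)/4$. Choose a $4\delta$-separated set of $k$ points of $F$ whose balls of radius $2\delta$ have $\mu$-measure at most $m'$, where $\log(1+k)/m'\geq T(2\delta)/2$. These points give $k$ distinct targets of $\nu$-measure at most $m'$. Hence for $n\leq T(2\delta)/4$
\[Z(n)\geq\frac{k}{\sqrt{1+k}}\geq\tfrac12e^{\lambda(2\delta)/4}>\zeta^{-d-1},\]
provided that $c$ is small enough. This proves the claim.

For $n\geq n_0$ it follows that $\lambda_*\geq n_0m(\delta/2)\geq c_2\lambda(\delta)$, with $c_2>0$ independent of $c$. Proposition \ref{tv} then gives
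\[\dtv(U_n,U_n^*)\lesssim\zeta^{-2d-2}e^{-c_1c_2\lambda(\delta)}\leq\zeta\]
if $c\leq c_1c_2/(2d+3)$. So \eqref{goal} holds for $n\geq n_0$. Since $Z(n_0)\geq\zeta^{-d-1}/e$, Lemma \ref{iid} shows that both probabilities in \eqref{goal} are $O(\zeta)$ at $n=n_0$. By monotonicity they are $O(\zeta)$ for all smaller $n$.
\end{proof}

\section{Limit laws for self-similar sets}\label{s4}

We now work in the setting of Theorem \ref{selfsim}, and put $\Lambda:=s\log(1/\delta)$ and $r_w:=r_{w_1}\cdots r_{w_{|w|}}$. By \cite{Hu}, $\mu(B(x,\rho))\approx\rho^s$ for $x\in F$ and $\rho\leq1$. Therefore $\theta\approx1$, $T(\delta)\approx\delta^{-s}\Lambda$ and $\lambda(\delta)\approx\Lambda$.

Some $S_wF$ lies in $O$, and almost every sequence contains the word $w$, so $\mu(O)=1$. The identity $\mu=\sum_ir_i^s(S_i)_*\mu$ and the disjointness of the sets $S_iO$ then give
\begin{equation}\label{copy}
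\mu(S_wE)=r_w^s\mu(E)\qquad\text{for all words }w\text{ and Borel sets }E\subseteq O.
\end{equation}

We first remove the perturbation of $\delta$ from our earlier results. In the next two lemmas we identify $\R^d$ with the affine hull of $F$, which every $S_i$ preserves. The first adapts to convex boundaries the decay estimate for hyperplanes in \cite{KLW}.

\begin{lma}\label{shell}
There is $\tau\in(0,1]$ such that for all closed convex sets $\Gamma$, all $x\in F$ and all $\rho,\eps\in(0,1]$,
\[\mu\{z\in B(x,\rho)\colon\dist(z,\partial\Gamma)\leq\eps\rho\}\lesssim\eps^\tau\rho^s.\]
\end{lma}

\begin{proof}
We claim that $F$ meets the interior of $\conv F$. Suppose not, and cover the unit sphere by finitely many closed caps of radius $\eta$. The points of $F$ at which $\conv F$ has an outer normal in a given cap form a closed set, and these sets cover $F$. One of them has nonempty interior in $F$, and so contains some $S_wF$. If $e$ is the centre of the corresponding cap, then $|e\cdot(y-y')|\leq\eta r_w$ for all $y,y'\in S_wF$. Thus $F$ has width at most $\eta$ in some direction. For small $\eta$ this contradicts the fact that $F$ spans $\R^d$.

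Choose $y\in F$ and $\sigma>0$ with $B(y,4\sigma)\subseteq\conv F$. If all of $F$ lies within $2\sigma$ of $\Gamma$, then so does $\conv F$, and hence $B(y,2\sigma)\subseteq\Gamma$. In every case, therefore, some point of $F$ is at distance at least $2\sigma$ from $\partial\Gamma$. Fix $k$ with $r^k<\sigma$. Applying this to $S_w^{-1}\Gamma$, we find that for every word $w$ there is a word $w'$ of length $k$ with $\dist(S_{ww'}F,\partial\Gamma)>\sigma r_w$.

Reveal the symbols of a $\mu$-random point until the resulting word $w$ first satisfies $r_w\leq\rho$. The probability that $S_wF$ meets $B(x,\rho)$ is at most $\mu(B(x,2\rho))\lesssim\rho^s$. Now continue in blocks of length $k$. As long as the current word satisfies $\sigma r_w\geq\eps\rho$, each block has probability at least $p^k$ of taking the point out of the $\eps\rho$-neighbourhood of $\partial\Gamma$. There are at least $c\log(1/\eps)-O(1)$ such blocks, for a constant $c>0$, and the lemma follows.
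\end{proof}

In particular, for $x\in F$, $\rho\leq1/2$ and $\eps\leq1$,
\begin{equation}\label{annulus}
\mu(B(x,(1+\eps)\rho))\leq(1+O(\eps^\tau))\,\mu(B(x,\rho)).
\end{equation}

\begin{lma}\label{anti}
For all $n\geq1$ and $\eps\in(0,\frac12]$,
\[\P(V_{(1+\eps)\delta}\leq n)-\P(V_{(1-\eps)\delta}\leq n)\lesssim\Lambda^2\eps^\tau+\delta.\]
\end{lma}

\begin{proof}
If $n>\Lambda^2\delta^{-s}$, a union bound gives $\P(V_{\delta/2}>n)\lesssim\delta$. Assume then that $n\leq\Lambda^2\delta^{-s}$. Put $\delta_\pm:=(1\pm\eps)\delta$ and let $\xi_1,\ldots,\xi_n$ now be independent samples from $\mu$. We enlarge their balls one at a time. The set
\[\Omega_j:=F\setminus\Big(\bigcup_{i<j}B(\xi_i,\delta_+)\cup\bigcup_{j<i\leq n}B(\xi_i,\delta_-)\Big)\]
is independent of $\xi_j$. If the large balls cover $F$ and the small ones do not, then for some $j$ we have $\Omega_j\neq\emptyset$ and $\xi_j\in\Gamma_+\setminus\Gamma_-$, where $\Gamma_\pm:=\bigcap_{x\in\Omega_j}B(x,\delta_\pm)$. If $B(z,2\eps\delta)\subseteq\Gamma_+$, then $z\in\Gamma_-$. So $\Gamma_+\setminus\Gamma_-$ lies within $2\eps\delta$ of the boundary of the convex set $\Gamma_+$. It also lies in a ball of radius $2\delta$ centred in $F$. By Lemma \ref{shell} each $j$ contributes $O(\eps^\tau\delta^s)$.
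\end{proof}

\begin{proof}[Proof of Theorem \ref{selfsim}(i),(ii)]
A set $Y$ which nearly attains the supremum defining $T(\delta)$ has $\log\#Y\gtrsim\Lambda$, and a fixed proportion of its points are $4\delta$-separated. By \eqref{annulus},
\[T(\delta)\leq(1+O(\eps^\tau)+o(1))\,T((1+\eps)\delta).\]
Almost sure convergence now follows from Theorem \ref{main}(ii), and \eqref{tail} gives uniform integrability. Part (ii) follows from Theorem \ref{universal} and Lemma \ref{anti}, since $\zeta$ is at most a positive power of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfsim}(iii)]
Put $q:=\theta(\delta)\delta^s$. We first show that $T(\delta)\sim\Lambda/q$. A $2\delta$-separated set has $O(\delta^{-s})$ points. If all its $\delta$-balls have measure less than $q$, then by hypothesis it has only $\delta^{-o(1)}$ points. Hence $T(\delta)\leq(1+o(1))\Lambda/q$.

For the converse fix a small $\eta>0$. Divide the compact group $\R_{>0}/G$ into finitely many pieces of logarithmic diameter at most $\eta$. For each piece choose a ball $B(x,\rho)\subset O$, with $x\in F$ and with the class of $\rho$ in that piece, such that $\rho^{-s}\mu(B(x,\rho))$ is within $\eta$ of the infimum of $\theta$ on the piece. Given $\delta$, take the ball belonging to its piece.

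Every sufficiently small element of $G$ is within a factor $e^\eta$ of some $r_{w'}$. So if $R=R(\eta)$ is large, each minimal word $w$ with $r_w\leq R\delta$ has an extension $ww'$ with $e^{-2\eta}\delta\leq r_{ww'}\rho\leq e^{2\eta}\delta$. There are at least $(R\delta)^{-s}$ such words $w$, and the balls $S_{ww'}B(x,\rho)\subset S_wO$ are disjoint. By \eqref{copy} and \eqref{annulus}, the concentric balls of radius $\delta$ have measure at most $(1+O(\eta^\tau))q$. A fixed proportion of their centres are $2\delta$-separated. Letting $\delta\to0$ and then $\eta\to0$ gives $T(\delta)\sim\Lambda/q$.

Now suppose that the IFS is branching. By (ii) it suffices to prove the limit law for $V_\delta$, and by (i) and (ii) we know that $qV_\delta/\Lambda\to1$ in probability. Take a maximal $\Lambda^{-3/\tau}\delta$-separated subset of $F$, and write $B_y:=B(y,\delta)$. By Lemma \ref{anti}, replacing $V_\delta$ by the time needed to hit all of these balls changes its distribution function by $o(1)$, uniformly. At most $\delta^{-o(1)}$ of the balls have measure less than $q$, and with probability $1-o(1)$ they are all hit by time $\Lambda/(2q)$. We discard them and call the remaining set of centres $Y$. Then
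\[\#Y\leq e^{\Lambda+o(\Lambda)},\qquad q\leq\mu(B_y)\leq\mu(B(y,3\delta))\lesssim q\quad(y\in Y).\]
Finally let the samples arrive at the times of a Poisson process of unit rate. This changes the waiting time by an amount of order $\sqrt{\Lambda/q}=o(1/q)$ in probability.

Let $\Phi(u)$ be the probability that a Poisson process of intensity $u\mu$ hits every $B_y$ with $y\in Y$, and define $n_\delta$ by $\Phi(n_\delta)=e^{-1}$. The reductions above show that $n_\delta\sim\Lambda/q$, and that it suffices to prove $\Phi(n_\delta+x/q)\to\exp(-e^{-x})$.

Order $Y$, and let $I_y$ be the indicator of the event that $B_y$ is empty and no earlier ball meeting $B_y$ is empty. All the balls are hit exactly when $\sum_yI_y=0$. The variable $I_y$ is determined by the process in $B(y,3\delta)$, so it is independent of the collection $\{I_{y'}\colon|y-y'|>6\delta\}$. There are $e^{o(\Lambda)}$ points of $Y$ within $6\delta$ of $y$. We have $\E_uI_y\leq e^{-uq}$, and $\E_u(I_yI_{y'})\leq e^{-2uq}$ for $y\neq y'$ because the product vanishes unless the two balls are disjoint. Put $H(u):=\sum_y\E_uI_y$. The Chen--Stein bound \cite[Theorem 1]{AGG} states that, under this independence, $|\Phi(u)-e^{-H(u)}|$ is at most the sum of $\E_uI_y\,\E_uI_{y'}$ over pairs with $|y-y'|\leq6\delta$, plus the sum of $\E_u(I_yI_{y'})$ over the distinct such pairs. Hence
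\begin{equation}\label{poisson}
|\Phi(u)-e^{-H(u)}|\leq e^{\Lambda+o(\Lambda)-2uq}\to0\qquad\text{whenever }u\sim\Lambda/q.
\end{equation}
In particular $H(n_\delta)\to1$.

Fix $x\in\R$ and $\eta\in(0,1)$, and put $u:=n_\delta$ and $h:=x/q$. Let $M_y:=\mu(B(y,3\delta))$ and let $N_y$ be the number of points of the process in $B(y,3\delta)$. Call $y$ \emph{typical} if
\[\mu(B_y)\leq(1+\eta)q\qquad\text{and}\qquad|N_y-u(M_y-\mu(B_y))|\leq\eta\Lambda.\]
Under either of the intensities $u\mu$ and $(u+h)\mu$, given that $B_y$ is empty, $N_y$ is Poisson with mean $u(M_y-\mu(B_y))+O(1)=O(\Lambda)$. By the Chernoff bound, the contribution of atypical $y$ to either $H(u)$ or $H(u+h)$ is at most
\[e^{\Lambda+o(\Lambda)}\big(e^{-(1+\eta)\Lambda}+e^{-\Lambda-c\eta^2\Lambda}\big)\to0,\]
where $c>0$ is a constant. On $B(y,3\delta)$, the density of the second process with respect to the first is $(1+h/u)^{N_y}e^{-hM_y}$. When $y$ is typical its logarithm is
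\[-h\mu(B_y)+O(\eta|x|)+o(1)=-x+O(\eta|x|)+o(1).\]
Letting $\delta\to0$ and then $\eta\to0$, we obtain $H(n_\delta+x/q)\to e^{-x}$. The result follows from \eqref{poisson}.
\end{proof}

\section{Directions for future research}

When $\lambda(\delta)$ is bounded we have found the order of the waiting time but not its law. One expects the law to involve the clustering of visits near periodic points. In Theorem \ref{selfsim} we have identified the centring $n_\delta$ only to first order; the next term should reflect the geometry of the points of nearly minimal density. It would also be interesting to remove the lower bound in \eqref{bilip}. That bound excludes singular maps, which are permitted in \cite{BJK} and occur in Barnsley's fern.

Finally, Jurga and Morris asked the corresponding question for Anosov diffeomorphisms. The replacement argument uses little besides mixing, but Lemma \ref{short} relies on the randomness of the future given the present point. We do not know whether $T(\delta)$ gives the order of the waiting time for every equilibrium state of a H\"older potential in that setting.

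\end{document}
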